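\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}
\newcommand{\CH}{\mathcal H}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\pp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\tG}{\widetilde G}

\title{Discrete anomalies in any dimension and a thermodynamic Lieb-Schultz-Mattis theorem}
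\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Lieb-Schultz-Mattis theorem for discrete symmetries, including time reversal, which holds in every dimension. If a spin system on a torus of length $L$ and volume $V$ has an anomalous symmetry when viewed as a ring, then $\liminf\Tr e^{-\beta(H-E_0)}\geq 2$ whenever $\beta=o(L/\log^2V)$. Under the usual bound on the density of states, the gap is therefore $O(\log^3V/L)$. The theorem does not depend on the dimensions of the on-site Hilbert spaces. We show that in this generality it cannot be replaced by a statement about the gap: every anomaly of a finite group occurs in a chain with infinite-dimensional sites and bounded three-site interactions which has a unique ground state and a gap of at least $1/2$ on arbitrarily long rings.
\end{abstract}

\section{Introduction}

A symmetry can restrict the low-lying spectrum of a lattice system regardless of the details of its Hamiltonian. The prototype is the theorem of Lieb, Schultz, and Mattis \cite{LSM}: a ring of $L$ half-odd-integer spins with rotation and translation symmetry has a second state within energy $O(1/L)$ of the ground state. Oshikawa \cite{Osh} and Hastings \cite{HastLSM} carried this over to tori of any dimension with an odd number of spins in each cross-section, where the bound becomes $O(\log L/L)$; see also \cite{NS}. These arguments twist the boundary condition by a continuously varying angle, so they need a $U(1)$ symmetry.

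In one dimension the continuous symmetry is known to be inessential. A projective action of a finite group on each site, or a Kramers doublet on each site, already excludes a translation-invariant symmetric gapped ground state \cite{CGW,OT,OTT}. Kapustin and Sopenko \cite{KS} placed such results in a general framework. Building on \cite{EN}, they attached an index in $H^3(G,U(1))$ to every locality-preserving action of a group $G$ on a spin chain, and proved that a symmetric gapped ground state exists only if this index is zero. Long-range interactions were treated in \cite{LYZZ}. The rigorous proofs all pass through the split property, which Matsui \cite{Matsui} derived from the one-dimensional area law \cite{HastArea}.

The same constraints are expected in higher dimensions, where they would apply to magnets with spin-orbit coupling. Watanabe, Po, Vishwanath, and Zaletel \cite{WPVZ} argued this by viewing a torus as a ring. Yao and Oshikawa \cite{YO} gave a transfer-matrix argument, not claimed to be rigorous, which starts from the expected form of the partition function of a gapped system. The recent review \cite{ZC} describes how little has been proved. The one-dimensional theorems do apply to cylinders of fixed cross-section, but they say nothing when all sides of the torus grow together. A two-dimensional area law has recently been announced \cite{OAI}. We do not use it, and we know of no counterpart in three dimensions.

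In this paper we show that in every dimension a discrete anomaly constrains the entropy. Let $E_0$ be the ground state energy of a finite-range Hamiltonian $H$ on a torus of length $L$ with $V$ sites, and let $Z(\beta)=\Tr e^{-\beta(H-E_0)}$. We prove that if the symmetry is anomalous when the torus is viewed as a ring, then
\begin{equation}\label{eq:intro}
\liminf Z(\beta)\geq 2\qquad\text{whenever}\quad \beta=o(L/\log^2V).
\end{equation}
So the system retains one bit of entropy down to temperatures of order $\log^2V/L$. The constant $2$ is optimal, and so is the temperature scale up to the logarithms. This makes the conclusion of \cite{YO} rigorous, under an assumption on the partition function weaker than the one made there. If the density of states obeys the bound usually assumed for gapped systems \cite{HastDOS}, we recover Hastings' estimate on the gap up to logarithms, with no continuous symmetry.

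The area law is replaced by an inequality which bounds the correlations between distant regions, in trace norm, by $Z(\beta)-1$. It is a lattice version of a principle from algebraic quantum field theory, namely that nuclearity implies the split property \cite{BW,BDF}. The inequality holds for regions of any size and shape, and for on-site Hilbert spaces of any dimension.

One might think that entropy appears in (\ref{eq:intro}) only because of our method. Our second result shows otherwise. For every anomaly of a finite group we construct rings with bounded three-site interactions which have a unique ground state and a uniform gap. They satisfy (\ref{eq:intro}) by having exponentially many states just above the gap. Their on-site dimension grows with $L$, and they can be assembled into a single Hamiltonian with infinite-dimensional sites. The simplest case is a chain of spins $1/2$ coupled to neutral oscillators and invariant under $\pi$-rotations, time reversal, and translations. With full rotation symmetry such a chain would be gapless by the original argument of \cite{LSM}. Discrete and continuous anomalies therefore have different consequences.

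We do not decide whether a gap alone is impossible for spins of bounded size in three or more dimensions. Our results show that a counterexample would need an almost exponentially large number of low-lying states, and that a proof would have to use the bound on the size of the spins.

The paper is organized as follows. Section \ref{sec:prelim} describes the systems and the two kinds of anomalous symmetry that we consider. In Section \ref{sec:split} we derive the split property from the partition function. In Section \ref{sec:main} we prove (\ref{eq:intro}) and discuss examples. Section \ref{sec:counter} constructs the anomalous chains with a unique gapped ground state. Three computations are deferred to Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum spin systems on a ring}

Let $\Lambda$ be a set of $V\geq2$ sites with a pseudometric $d$. Each site carries a finite-dimensional Hilbert space, and no bound on the dimensions is assumed. A Hamiltonian is a sum $H=\sum_Xh_X$ of self-adjoint terms supported on nonempty sets $X\subset\Lambda$, such that
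\begin{equation}\label{eq:H}
|X|\leq q,\qquad \diam X\leq R,\qquad \sum_{X\ni j}\|h_X\|\leq 1\quad\text{for all } j\in\Lambda .
\end{equation}
Here $R\geq1$, and the last condition fixes the unit of energy. It implies $\sum_X\|h_X\|\leq V$. We write $E_0$ for the lowest eigenvalue and put
\[
\hat H=H-E_0,\qquad Z(\beta)=\Tr e^{-\beta\hat H}.
\]
If $Z(\beta)<2$, the ground state is unique. The reduced density matrix of a unit vector $\psi$ on a region $A$ is denoted $\psi_A$, and we write $AC$ for $A\cup C$.

By a \emph{ring} we mean a system with $\Lambda=\ZZ/L\times\Sigma$, where $\Sigma$ is any finite set and $d$ is the distance between first coordinates. The sets $\{x\}\times\Sigma$ are called \emph{slabs}, and they all carry the same Hilbert space $\CH$. A torus of any dimension is a ring in this sense.

We will study sequences of rings with $L\to\infty$. The number $q$ is fixed, while $\Sigma$, $\CH$, and $R$ may vary. We suppress the index of the sequence. For vectors, density matrices, or numbers, $x\approx y$ means that $x-y$ tends to zero in norm, in trace norm, or in absolute value, respectively.

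\subsection{Anomalous symmetries}

Fix a group $G$. Our symmetries need to be local only along the ring, and may act in any way within a slab.

A symmetry of \emph{type I} consists of the translation by one slab together with a projective action of $G$ on each slab. Thus we are given a homomorphism $\pp:G\to\{\pm1\}$ and operators $u(g)$ on $\CH$, unitary for $\pp(g)=1$ and antiunitary for $\pp(g)=-1$, with
\[
u(g)u(h)=\sigma(g,h)u(gh).
\]
The cocycle $\sigma$ is the same throughout the sequence. The symmetry is \emph{anomalous} if $\sigma$ is not a coboundary, that is, not of the form $\delta\lambda(g,h)=\lambda(g)\lambda(h)^{\pp(g)}\lambda(gh)^{-1}$. For trivial $\pp$, the class of $\sigma$ in $H^2(G,U(1)_\pp)$ is the anomaly index of $G\times\ZZ$ \cite{KS}. A vector is \emph{symmetric} if it is an eigenvector of the translation and of every $U(g)=u(g)^{\otimes L}$.

A symmetry of \emph{type II} is an action $\alpha$ of $G$ on the infinite chain with on-site space $\CH$ by quantum cellular automata of trivial GNVW index. (The index is automatically trivial for finite $G$.) We require the range of each $\alpha(g)$ to be bounded along the sequence. By \cite{GNVW}, $\alpha(g)$ is then a circuit with two layers of gates of bounded length. Keeping only the gates inside a half-line $[a,\infty)$ gives an automorphism $\alpha_+(g)$. There are unitaries $\Omega(g,h)$, supported within a bounded distance of $a$, such that $\alpha_+(g)\alpha_+(h)=\Ad_{\Omega(g,h)}\alpha_+(gh)$. The expression
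\begin{equation}\label{eq:omega}
\omega(g,h,k)=\Omega(g,h)\,\Omega(gh,k)\,\Omega(g,hk)^{-1}\,\alpha_+(g)\big(\Omega(h,k)\big)^{-1}
\end{equation}
is a scalar 3-cocycle. Its class in $H^3(G,U(1))$ is the anomaly index. It is unchanged if the $\alpha_+(g)$ are multiplied by inner automorphisms \cite{EN,KS}. The symmetry is \emph{anomalous} if the index is a fixed nonzero class throughout the sequence.

We identify the slabs of the ring with the sites $0,\dots,L-1$ of the chain. A vector is \emph{symmetric} if, for each $g$ and all large $L$, it gives the same expectation value to $O$ and $\alpha(g)(O)$ whenever both are supported in $[0,L-1]$. For instance, an action of period $L$ descends to the ring, and a unique ground state of an invariant Hamiltonian is then symmetric.

In both cases, a pointwise limit of coboundaries is a coboundary. Indeed, the group of $U(1)$-valued cochains is compact in the topology of pointwise convergence, and $\delta$ is continuous.

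\subsection{Purifications}

We use the following form of Uhlmann's theorem \cite{Uhl,FvdG}. If unit vectors $\xi\in\CK\otimes\CF$ and $\xi'\in\CK\otimes\CF'$ satisfy $\|\xi_\CK-\xi'_\CK\|_1\leq\eps$, then there is a contraction $W:\CF\to\CF'$ with $\|W\xi-\xi'\|\leq\sqrt\eps$. If $\dim\CF'\geq\dim\CF$, then $W$ can be chosen to be an isometry.

This has two consequences for sequences, neither of which depends on the dimensions. First, if $\xi_\CK\approx|\chi\rangle\langle\chi|$, then $\xi\approx\chi\otimes\eta$ for some unit vector $\eta$. Second, if $|\xi\rangle\langle\xi|\approx\rho\otimes\rho'$, then $\|\rho\|\to1$, so $\rho$ is close to a pure state and $\xi$ is close to a product vector.

\section{The split property from the partition function}\label{sec:split}

A gap implies that $\langle ac\rangle-\langle a\rangle\langle c\rangle$ is small for distant observables $a$ and $c$. This is much weaker than closeness of $\psi_{AC}$ to $\psi_A\otimes\psi_C$, which concerns all joint observables on $AC$; see the discussion in \cite{HastDOS}. To reach joint observables we approximate the evolution in complex time by an exactly factorized operator.

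\begin{lemma}\label{lma:factor}
Let $r,N\geq1$ be integers, let $d(A,C)>N(r+1)R$, and put $\eta=2^{1-r}V$. There are entire operator-valued functions $M_1(z)$ and $M_2(z)$, supported on $\Lambda\setminus A$ and $\Lambda\setminus C$ respectively, which equal $1$ at $z=0$ and are unitary for imaginary $z$. For $\re z\geq0$ and $|z|\leq N/(12q)$ they satisfy
\begin{align}
\|M_1(z)\|\,\|M_2(z)\|&\leq e^{4V\re z},\label{eq:f1}\\
\|M_1(z)M_2(z)-e^{-z\hat H}\|&\leq e^{\eta|z|}-1,\label{eq:f2}\\
\|M_1(z)M_2(z)-e^{-z\hat H}\|_1&\leq (e^{\eta|z|}-1)\,Z(\re z).\label{eq:f3}
\end{align}
\end{lemma}

The proof is in Appendix \ref{app:factor}. It combines the decomposition of the evolution used in \cite{HHKL} with the treatment of multiplicative errors in \cite{MSVC}.

\begin{theorem}\label{thm:split}
There is an absolute constant $c$ with the following property. Let $\psi$ be a ground state of a Hamiltonian satisfying (\ref{eq:H}), let $\beta\geq1$, and let $A,C\subset\Lambda$ satisfy $d(A,C)\geq c\,qR\,\beta\log^2(2\beta V)$. Then
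\[
\|\psi_{AC}-\psi_A\otimes\psi_C\|_1\leq 2\big(Z(\beta)-1\big)+V^{-1}.
\]
\end{theorem}

\begin{proof}
The left side is at most $2$, so we may assume $Z(\beta)<2$. Put
\[
T=\beta\log(40\beta V),\qquad N=\lceil24qT\rceil,\qquad r=\lceil\log_2(80V^2T)\rceil .
\]
For a suitable $c$ we have $d(A,C)>N(r+1)R$, so Lemma \ref{lma:factor} applies. On the rectangle $0\leq\re z\leq\beta$, $|\im z|\leq T$ we have $|z|\leq2T\leq N/(12q)$ and $e^{\eta|z|}-1\leq\eps$, where $\eps=1/(10V)$.

Let $O=\sum_ka_kc_k$ be a self-adjoint observable on $AC$ with $\|O\|\leq1$, where $a_k$ is supported on $A$ and $c_k$ on $C$. For an operator $M$ define
\[
\ell(M)=\sum_k\langle\psi|a_kMc_k|\psi\rangle .
\]
If $M=|\xi\rangle\langle\xi'|$, then $\ell(M)=\langle\psi\otimes\xi'|\sum_ka_k\otimes c_k|\xi\otimes\psi\rangle$, and the operator $\sum_ka_k\otimes c_k$ on two copies of the system has norm $\|O\|$. By the singular value decomposition,
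\begin{equation}\label{eq:ell}
|\ell(M)|\leq\|M\|_1\quad\text{for all }M .
\end{equation}
Let $x=\ell(|\psi\rangle\langle\psi|)=\Tr\big((\psi_A\otimes\psi_C)O\big)$, a real number. Since $M_1$ commutes with $a_k$ and $M_2$ with $c_k$, the entire function $f(z)=\ell(M_1(z)M_2(z))-x$ can also be written as
\begin{equation}\label{eq:fz}
f(z)=\langle\psi|M_1(z)\,O\,M_2(z)|\psi\rangle-x .
\end{equation}
We have to estimate the real number $f(0)=\langle\psi|O|\psi\rangle-x$. We first bound $f$ on the sides of the rectangle.

On the side $\re z=\beta$ we have $\|e^{-z\hat H}-|\psi\rangle\langle\psi|\|_1=Z(\beta)-1$. Hence (\ref{eq:f3}) and (\ref{eq:ell}) give
\begin{equation}\label{eq:right}
|f(z)|\leq Z(\beta)-1+2\eps .
\end{equation}
On the horizontal sides, (\ref{eq:f1}) and (\ref{eq:fz}) give $|f(z)|\leq2e^{4\beta V}$. On the side $z=it$ the operators $M_1,M_2$ are unitary, so by (\ref{eq:f2})
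\[
\|M_1^*\psi-M_2\psi\|=\|\psi-M_1M_2\psi\|\leq e^{\eta|t|}-1\leq\eps|t|/T .
\]
The number $\langle M_2\psi|O|M_2\psi\rangle$ is real, so (\ref{eq:fz}) gives
\begin{equation}\label{eq:left}
|\im f(it)|\leq\eps|t|/T .
\end{equation}

Consider the even entire function $\varphi(z)=\exp(1-\cos(z/\beta))$. It is positive on the imaginary axis, and $\varphi(0)=1$. Since $\cos1>1/2$, for $0\leq s\leq\beta$ we have
\[
|\varphi(s+it)|\leq\exp\big(1-\tfrac12\cosh(t/\beta)\big),\qquad \int_{-\infty}^\infty|\varphi(s+it)|\,dt\leq2\sqrt{\pi e}\,\beta<6\beta .
\]
Let $\gamma$ be the path from $-iT$ to $iT$ along the three sides of the rectangle that do not contain $0$. Since $\varphi$ is even, $\int_\gamma\varphi(z)\,dz/z=\pi i$. Cauchy's theorem for the entire function $(f(z)-f(0))\varphi(z)/z$ gives
\[
\pi i\,f(0)=\int_\gamma f(z)\varphi(z)\frac{dz}z-\int_{-T}^T\big(f(it)-f(0)\big)\varphi(it)\frac{dt}t .
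\]
Take imaginary parts. By (\ref{eq:left}), the last integral contributes at most $6\eps$. By (\ref{eq:right}), the vertical part of $\gamma$ contributes at most $6(Z(\beta)-1+2\eps)$. Since $\cosh(T/\beta)\geq20\beta V$, the horizontal parts contribute at most $4e^{1-6\beta V}\leq1/(4V)$. Therefore $|f(0)|\leq2(Z(\beta)-1)+V^{-1}$. Taking the supremum over $O$ completes the proof.
\end{proof}

\begin{definition}
A sequence of unit vectors $\psi$ on rings is \emph{split} if, for every $\eps>0$,
\[
\sup_{d(A,C)\geq\eps L}\|\psi_{AC}-\psi_A\otimes\psi_C\|_1\to0 .
\]
A sequence of inverse temperatures $\beta\geq1$ is \emph{admissible} if $R\beta\log^2V/L\to0$.
\end{definition}

\begin{corollary}\label{cor:split}
If $\limsup Z(\beta)<2$ for an admissible $\beta$, then the sequence of ground states is split.
\end{corollary}

\begin{proof}
Choose integers $m\to\infty$ so slowly that $m\beta$ is still admissible. Then $Z(m\beta)-1\leq(Z(\beta)-1)^m\to0$. Eventually $m\beta\leq L\leq V$, so $\log(2m\beta V)\leq3\log V$. Now apply Theorem \ref{thm:split} at inverse temperature $m\beta$.
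\end{proof}

\section{Entropy of systems with an anomalous symmetry}\label{sec:main}

On an infinite chain a symmetry can be truncated at a single point. On a ring there are always two cuts, and we must show that they can be treated separately.

\begin{lemma}\label{lma:glue}
Let $\psi$ and $\phi$ be split sequences on rings divided into consecutive arcs $B_1,A,B_2,C$ and $B_1',A,B_2',C$, respectively. Suppose that each arc occupies at least a fixed fraction of its ring, and that $\psi_A=\phi_A$ and $\psi_C=\phi_C$. Then there are contractions $W_i:\CH_{B_i}\to\CH_{B_i'}$ such that
\[
\phi\approx W_1W_2\psi .
\]
If $B_i'=B_i$, they can be chosen unitary.
\end{lemma}

\begin{proof}
Let $S_i$ consist of the third of $A$ and the third of $C$ closest to $B_i$. The reduced state of $\psi$ on the complement of $S_i$ is approximately a product of $\psi_{B_i}$ and the state of the remaining sites. This product has a purification of the form $\chi_i\otimes\eta_i$, where $\chi_i\in\CH_{B_i}\otimes\CF_i$ and $\eta_i$ involves a second auxiliary space $\CF_i'$. We may take the auxiliary spaces as large as we like. By Uhlmann's theorem there is an isometry $J_i:\CH_{S_i}\to\CF_i\otimes\CF_i'$ with $J_i\psi\approx\chi_i\otimes\eta_i$.

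The vector $J_1J_2\psi$ is then approximately in the pure state $\chi_i$ on $B_i\CF_i$ for both $i=1,2$. Hence
\[
J_1J_2\psi\approx\chi_1\otimes\chi_2\otimes\eta ,
\]
where $\eta$ is a unit vector on $\CF_1'$, $\CF_2'$, and the middle thirds of $A$ and $C$.

Both sequences are split, so $\phi_{AC}\approx\phi_A\otimes\phi_C=\psi_A\otimes\psi_C\approx\psi_{AC}$. The isometries act within $AC$. It follows that
\[
J_1J_2\phi\approx\xi\otimes\eta ,
\]
where $\xi$ is a unit vector on $B_1'\CF_1B_2'\CF_2$ with $\xi_{\CF_i}\approx(\chi_i)_{\CF_i}$. Next, $\phi$ is approximately a product state on the two distant regions $B_1'S_1$ and $B_2'S_2$. Therefore $|\xi\rangle\langle\xi|$ is approximately a product state on $B_1'\CF_1$ and $B_2'\CF_2$, and $\xi\approx\xi_1\otimes\xi_2$. Uhlmann's theorem gives $\xi_i\approx W_i\chi_i$ with $W_i$ as in the statement. Thus $J_1J_2\phi\approx J_1J_2W_1W_2\psi$, and the isometries can be cancelled.
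\end{proof}

For symmetries of type I we use the lemma to insert one more slab into the ring. The idea of comparing with a ring that has an odd number of spins goes back to \cite{WPVZ}.

\begin{prop}\label{prop:I}
If a symmetry of type I admits a split sequence of symmetric vectors, then it is not anomalous.
\end{prop}

\begin{proof}
Let $\psi$ be such a sequence, with $U(g)\psi=\lambda(g)\psi$. Then $\sigma^L=\delta\lambda$. Divide the ring into four arcs $B_1,A,B_2,C$ of nearly equal length. Let $\phi$ be the same vector with a different division: $C$ is unchanged and $A$ is moved by one slab, so that $B_1'$ has one more slab than $B_1$ and $B_2'$ has one fewer than $B_2$. By translation invariance Lemma \ref{lma:glue} applies, and $\phi\approx W_1W_2\psi$. The vector $\psi'=W_1\psi$ lives on a ring of $L+1$ slabs, and $\|\psi'\|\to1$.

Fix $g$. Let $W_i^g=u(g)^{\otimes B_i'}\,W_i\,\big(u(g)^{\otimes B_i}\big)^{-1}$, which is a linear contraction even if $u(g)$ is antiunitary. Both $\psi$ and $\phi$ are eigenvectors of $U(g)$. So $W_1^gW_2^g\psi=U(g)W_1W_2U(g)^{-1}\psi$ is approximately a phase times $\phi$, and
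\[
1\approx\big|\langle W_1W_2\psi|W_1^gW_2^g\psi\rangle\big|\approx\big|\langle\psi|W_1^*W_1^g|\psi\rangle\big|\,\big|\langle\psi|W_2^*W_2^g|\psi\rangle\big| .
\]
The second step uses $\psi_{B_1B_2}\approx\psi_{B_1}\otimes\psi_{B_2}$. Each factor is at most $1$, so $|\langle W_1\psi|W_1^g\psi\rangle|\to1$.

Let $U'(g)=u(g)^{\otimes(L+1)}$. Since $U'(g)\psi'=\lambda(g)W_1^g\psi$, there are phases $\lambda'(g)$ with $U'(g)\psi'\approx\lambda'(g)\psi'$. Applying $U'(g)U'(h)=\sigma(g,h)^{L+1}U'(gh)$ to $\psi'$, we get $\sigma^{L+1}\approx\delta\lambda'$ pointwise. So $\sigma$ is the pointwise limit of the coboundaries $\delta(\lambda'/\lambda)$.
\end{proof}

For type II, the lemma reduces the problem to the computation of \cite{EN,KS}.

\begin{prop}\label{prop:II}
If a symmetry of type II admits a split sequence of symmetric vectors, then it is not anomalous.
\end{prop}

\begin{proof}
Let $a=\lfloor L/4\rfloor$ and $b=\lfloor3L/4\rfloor$, and let $B_1,B_2$ be the arcs of radius $\lfloor L/100\rfloor$ centered at $a,b$. Of the two remaining arcs, let $A$ be the one inside $[a,b]$ and $C$ the other. Let $v(g)$ be the product of the gates of $\alpha(g)$ contained in $[a,b]$.

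Fix $g$ and take $L$ large. The vector $\phi=v(g)\psi$ agrees with $\psi$ on $C$, and it agrees with $\psi$ on $A$ because $\psi$ is symmetric. It is split, because $\Ad_{v(g)}^{-1}$ enlarges supports by a bounded amount. Lemma \ref{lma:glue} gives unitaries $W_i(g)$ on $B_i$ such that
\[
\tilde v(g)\psi\approx\psi,\qquad \tilde v(g)=W_1(g)^*W_2(g)^*v(g).
\]
When $L$ is not yet large enough for a given $g$, we put $W_i(g)=1$.

We compute the anomaly index using $\tilde\alpha_+(g)=\Ad_{W_1(g)^*}\alpha_+(g)$ in place of $\alpha_+(g)$. Let $\Omega(g,h)$ now denote the corresponding unitaries. For fixed $g,h$ they are supported within $L/100+O(1)$ of $a$. On observables supported to the left of $2L/3$, conjugation by $\tilde v(g)$ agrees with $\tilde\alpha_+(g)$. In the region between the two cuts it agrees with $\alpha(g)$. Hence
\[
\tilde v(g)\tilde v(h)\tilde v(gh)^{-1}=\Omega(g,h)\,\Omega'(g,h),
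\]
where $\Omega'(g,h)$ is a unitary supported within $L/100+O(1)$ of $b$.

The left side approximately fixes $\psi$. Since $\psi$ is split, $\langle\psi|\Omega|\psi\rangle\langle\psi|\Omega'|\psi\rangle\to1$. So there are phases $\kappa(g,h)$ with $\Omega(g,h)\psi\approx\kappa(g,h)\psi$. Also
\[
\tilde\alpha_+(g)\big(\Omega(h,k)\big)\psi=\tilde v(g)\Omega(h,k)\tilde v(g)^{-1}\psi\approx\kappa(h,k)\psi .
\]
Applying (\ref{eq:omega}) to $\psi$, we find
\[
\omega(g,h,k)\approx\kappa(g,h)\kappa(gh,k)\kappa(g,hk)^{-1}\kappa(h,k)^{-1}.
\]
For each ring, $\omega$ differs from a fixed representative of the anomaly index by a coboundary. That representative is therefore a pointwise limit of coboundaries.
\end{proof}

\begin{theorem}\label{thm:main}
Consider a sequence of rings with an anomalous symmetry of type I or II. Let $H$ be Hamiltonians satisfying (\ref{eq:H}) whose ground state is symmetric whenever it is unique, as is the case if $H$ is invariant under the symmetry. Then for every admissible $\beta$,
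\[
\liminf\,\Tr e^{-\beta(H-E_0)}\geq2 .
\]
\end{theorem}

\begin{proof}
Otherwise $Z(\beta)$ is bounded by a constant less than $2$ along a subsequence. Along it the ground states are unique, hence symmetric, and they are split by Corollary \ref{cor:split}. This contradicts Proposition \ref{prop:I} or \ref{prop:II}.
\end{proof}

The entropy of the Gibbs state is at least $\log Z(\beta)$, so asymptotically it is at least $\log2$. The theorem can also be stated in terms of energy levels.

\begin{corollary}\label{cor:gap}
In the setting of Theorem \ref{thm:main}, suppose the ground state is unique with gap $\Delta$. Let $n_k$ be the number of eigenvalues of $\hat H$ in $[k\Delta,(k+1)\Delta)$, counted with multiplicity.
\begin{enumerate}
\item If $\beta$ is admissible, then for all large $L$ there is $k\geq1$ with $n_k>(e^{\beta\Delta}/3)^k$.
\item Suppose that $R$ is bounded, that $\log^3V=o(L)$, and that $n_k\leq V^{bk}$ for a fixed $b>0$ and all $k\geq1$. Then $\Delta=O(\log^3V/L)$.
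\end{enumerate}
\end{corollary}

\begin{proof}
If there is no such $k$, then $Z(\beta)\leq1+\sum_{k\geq1}3^{-k}=3/2$. This proves the first claim. If $\Delta L/\log^3V\to\infty$ along a subsequence, then $\beta=\max\{1,\Delta^{-1}\log(3V^b)\}$ is admissible along it, and the first claim contradicts $n_k\leq V^{bk}$.
\end{proof}

\begin{remark}
The hypothesis on $n_k$ follows from the bound $n_k\leq(\mathrm{const}\cdot V)^k/k!$ of \cite{HastDOS}, which holds for example for gapped free fermions. Hastings conjectured there that every gapped local Hamiltonian can be replaced by one with nearly the same ground state for which his bound holds. Corollary \ref{cor:split} does not require $H$ to be symmetric, and the split property survives $o(1)$ changes of the vector. So his conjecture, with closeness understood in norm, would exclude a unique gapped ground state for every anomalous symmetry of type I or II in every dimension.
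\end{remark}

\begin{example}
Consider spins $1/2$ on an $L\times L_2\times L_3$ torus with $L_2L_3$ odd and $L_2,L_3$ at most a power of $L$. Let $H$ have finite range and be invariant under translations in the first direction. Suppose it is also invariant either under time reversal or under the group $\ZZ/2\times\ZZ/2$ of $\pi$-rotations. This is an anomalous symmetry of type I, so $\liminf Z(\beta)\geq2$ for $\beta=o(L/\log^2L)$. The condition on the cross-section is the same as in \cite{HastLSM}.

The parity condition disappears for the tilted boundary conditions of \cite{YO}. There the sites form a single ring $\ZZ/(L_1L_2L_3)$, on which the three lattice translations act as shifts by $1$, $L_1$, and $L_1L_2$. Each slab is one spin and $R=O(L_1L_2)$. The theorem applies to translation-invariant Hamiltonians for $\beta=o(L_3/\log^2V)$, whatever the parities of the $L_i$.
\end{example}

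\begin{example}
The spin-$1/2$ Ising ferromagnet has the symmetries of the previous example, and $Z(\beta)\to2$ when $\beta/\log V\to\infty$. So the constant in Theorem \ref{thm:main} cannot be increased. The XX chain of even length also has these symmetries, and its free-fermion solution gives $Z(\beta)\to1$ when $\beta/L\to\infty$. So the range of $\beta$ is optimal up to the factor $\log^2V$.
\end{example}

\section{Anomalous chains with a unique gapped ground state}\label{sec:counter}

We now show that the first alternative in Corollary \ref{cor:gap} occurs with a gap of order one. We start from a phase in which $G$ is completely broken, and let the order parameter be transported from site to site by fluctuating variables. Local moves of these variables connect all the broken states, while a rank constraint fixes the holonomy around the ring.

The configurations are modeled on the chambers of a building of type $\tilde A_{n-1}$ \cite{CS}, and the gap comes from a bound on angles as in \cite{DJ}. No theory of buildings is needed. Expanders were used in a related way in \cite{HastDOS,AHLNSV} to produce gapped systems with large entanglement.

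\subsection{The model}

Let $\tG$ be a finite group with a normal subgroup $K$. Let $n\geq\max\{15,|\tG|+1\}$. Choose a prime $p$ with $n+1<p<2n+2$, so that $p\geq17$, and a generator $\zeta$ of $\FF_p^\times$, so that $\zeta^n\neq1$. Put
\[
\Gamma=\mathfrak{sl}_n(\FF_p)\times SL_n(\FF_p),
\]
where the first factor is the additive group of traceless matrices. We embed $\tG$ in the second factor as the direct sum of its regular permutation representation, the determinant of that representation, and a trivial representation.

Call two idempotent $n\times n$ matrices \emph{orthogonal} if both of their products vanish. For an idempotent $P$ of rank one, define
\[
s(P)=\Big(P-\tfrac1n,\ \zeta^{-1}\big(1+(\zeta^n-1)P\big)\Big)\in\Gamma .
\]
If $P,Q$ are orthogonal, then $s(P)s(Q)$ depends only on $P+Q$. A \emph{frame} is a sequence of $n$ mutually orthogonal idempotents of rank one. For a frame we have $\sum_jP_j=1$, and hence $s(P_1)\cdots s(P_n)=1$. A \emph{splitting} of an idempotent $F$ of rank two is an ordered pair of orthogonal idempotents of rank one with sum $F$. Splittings correspond to ordered pairs of distinct lines in $\ran F$, so there are $p(p+1)$ of them.

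Consider a ring of $L\geq5$ sites with on-site space $\ell^2(\Gamma)$ and configurations $(\gamma_j)_{j\in\ZZ/L}$. We say that the link from $j$ to $j+1$ is \emph{allowed} if
\begin{equation}\label{eq:link}
\gamma_{j+1}=k_j\,\gamma_j\,s(P_j)
\end{equation}
for some $k_j\in K$ and some idempotent $P_j$ of rank one. The \emph{label} $P_j$ is determined by the additive components of $\gamma_j,\gamma_{j+1}$, and then the \emph{offset} $k_j$ is determined too.

A site $j$ is \emph{active} if both adjacent links are allowed and their labels are orthogonal. A \emph{move} at an active site chooses a splitting $(P',Q')$ of $P_{j-1}+P_j$ and replaces
\[
\gamma_j\mapsto\gamma_j\,s(P_{j-1})^{-1}s(P').
\]
The two links remain allowed, their labels become $P',Q'$, and their offsets do not change. The moves at $j$ thus divide the configurations in which $j$ is active into classes of size $p(p+1)$. Let $\Pi_j$ be the orthogonal projection onto the functions that are constant on each class and vanish where $j$ is not active. It acts on the sites $j-1,j,j+1$. We put
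\begin{equation}\label{eq:model}
H=\sum_j(1-\Pi_j).
\end{equation}
Each $\Pi_j$ commutes with complex conjugation, with left multiplication by $\tG$ on all sites together, and with left multiplication by $K$ on each site separately.

\subsection{The spectrum}

\begin{lemma}\label{lma:gap}
For all $L\geq5$, the spectrum of $H$ is contained in $\{0\}\cup[1/2,\infty)$.
\end{lemma}

\begin{proof}
The projection $\Pi_j$ changes only $\gamma_j$ and is diagonal in $\gamma_{j\pm1}$. So projections at non-adjacent sites commute. In Appendix \ref{app:angle} we show that
\begin{equation}\label{eq:angle}
\|\Pi_j\Pi_{j+1}-\Pi_j\wedge\Pi_{j+1}\|\leq p^{-1/2},
\end{equation}
where $\wedge$ denotes the projection onto the intersection of the ranges. By Lemma 6.3 of \cite{FNW}, this bound implies that the complementary projections $h_j=1-\Pi_j$ satisfy
\[
h_jh_{j+1}+h_{j+1}h_j\geq-p^{-1/2}(h_j+h_{j+1}).
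\]
Hence $H^2\geq(1-2p^{-1/2})H\geq H/2$.
\end{proof}

\begin{lemma}\label{lma:kernel}
If $L\neq n$, then $\ker H=0$. If $L=n$, then $\ker H$ consists of the functions which are supported on the configurations whose links are allowed and whose labels form a frame, and which depend there only on the offsets. The offsets are subject only to $k_n\cdots k_1=1$.
\end{lemma}

\begin{proof}
Let $f\in\ker H$. Every site is active throughout the support of $f$, and the support is invariant under moves. Exchanging two adjacent labels is a move, so any two labels can be made adjacent. All $L$ labels are therefore mutually orthogonal, and $L\leq n$. Summing the additive components of (\ref{eq:link}) around the ring gives $\sum_jP_j=L/n$. The left side has rank $L$. The right side is invertible, because $0<L\leq n<p$. So $L=n$ and the labels form a frame.

Such a configuration is specified by $\gamma_1$, the frame, and offsets with $k_n\cdots k_1=1$. It remains to show that the moves act transitively when the offsets are fixed. The moves at the sites $2,\dots,n$ fix $\gamma_1$. They act transitively on frames, because $GL_n(\FF_p)$ is generated by its $2\times2$ blocks in adjacent positions. Combining them with moves at site $1$, we can multiply $\gamma_1$ on the right by $s(P)^{-1}s(P')$ whenever $P,P'$ occur in splittings of the same idempotent. Let $\Gamma_0\subset\Gamma$ be the subgroup generated by these elements.

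The group $\Gamma_0$ is invariant under conjugation by $GL_n(\FF_p)$ on both factors together. Its image in $SL_n(\FF_p)$ is therefore normal. The image is not central, since for orthogonal $P,P'$ the generator has eigenvalues $\zeta^{-n}$, $\zeta^n$, and $1$. So it is all of $SL_n(\FF_p)$. This group is perfect and the first factor of $\Gamma$ is abelian, so $[\Gamma_0,\Gamma_0]=\{0\}\times SL_n(\FF_p)$.

Finally, let $E_{ij}$ be the matrix units. For $i\neq j$, the idempotents $E_{ii}$, $E_{jj}$, and $E_{ii}+E_{ij}$ all occur in splittings of $E_{ii}+E_{jj}$. So the image of $\Gamma_0$ in the first factor contains $E_{ij}$ and $E_{ii}-E_{jj}$, which span $\mathfrak{sl}_n(\FF_p)$. Hence $\Gamma_0=\Gamma$.
\end{proof}

For a character $\chi$ of $K$, let
\[
\CH_n=\{f\in\ell^2(\Gamma):\ f(k\gamma)=\chi(k)f(\gamma)\text{ for all }k\in K\}.
\]
The projections $\Pi_j$ preserve $\CH_n^{\otimes L}$.

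\begin{corollary}\label{cor:unique}
If $\chi^n=1$, then the kernel of $H$ on $\CH_n^{\otimes n}$ is one-dimensional.
\end{corollary}

\begin{proof}
The substitution $\gamma_j\mapsto c_j\gamma_j$ with $c_j\in K$ changes $k_j$ to $c_{j+1}k_jc_j^{-1}$. This action of $K^n$ is transitive on the offsets with product $1$. The stabilizer of the trivial offsets is the diagonal subgroup, on which $\chi^{\otimes n}$ is trivial. So there is exactly one function of the offsets, up to a factor, that transforms by $\chi^{\otimes n}$.
\end{proof}

\subsection{Realization of anomalies}

For infinite-dimensional sites we define the two types of symmetry and their anomalies by the same formulas as in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:counter}
Let $G$ be a finite group. Fix either a class in $H^2(G,U(1)_\pp)$, and let $m$ be its order, or a class in $H^3(G,U(1))$, and let $m=1$. There exist a Hilbert space $\CH=\bigoplus_n\CH_n$ with $\log\dim\CH_n=O(n^2\log n)$, a symmetry of type I or II, respectively, whose anomaly is the given class, and a projection $h$ on $\CH^{\otimes3}$, with the following property. For all large $L$ divisible by $m$, the Hamiltonian
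\[
H=\sum_{j\in\ZZ/L}h_{j-1,j,j+1}
\]
is invariant under $G$ and translations, and has a unique ground state and a gap of at least $1/2$. The ground state lies in the finite-dimensional invariant subspace $\CH_L^{\otimes L}$.
\end{theorem}

\begin{proof}
We first treat a single $n$. For type I, represent the class by a cocycle $\sigma$ with values in the group $K$ of $m$-th roots of unity. Let $\tG$ be the extension of $G$ by $K$ defined by $\sigma$, in which elements with $\pp=-1$ act on $K$ by inversion. Take $\chi(k)=k^{-1}$. For $g\in\tG$ let $(u(g)f)(\gamma)=f(g^{-1}\gamma)$, followed by complex conjugation if $\pp(g)=-1$. This representation of $\tG$ preserves $\CH_n$, and $k\in K$ acts on $\CH_n$ as the scalar $k$. It is thus a projective representation of $G$ with cocycle $\sigma$. Its tensor powers commute with the $\Pi_j$.

For type II, there is a surjection $\tG\to G$ from a finite group under which the given class pulls back to zero \cite{WWW,Tach}. Let $K$ be its kernel and take $\chi=1$. In Appendix \ref{app:cocycle} we construct an action of $G$ with the given index on the chain with on-site space $\CH_n=\ell^2(K\backslash\Gamma)$. We also modify the $\Pi_j$ by local phases so that they commute with this action, and check that the gap and the dimension of the kernel are unaffected.

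In both cases we have, for each large $n$ divisible by $m$, a symmetric Hamiltonian on $\CH_n^{\otimes L}$ with spectrum in $\{0\}\cup[1/2,\infty)$. Its kernel is one-dimensional for $L=n$ and zero otherwise. Let $\CH$ be the direct sum of these $\CH_n$. Define $h_{j-1,j,j+1}=1-\Pi_j$ when the three sites lie in the same summand, and $h_{j-1,j,j+1}=1$ otherwise. The summand of each site is conserved. If these summands are not all equal, then $H\geq1$. If they all equal $n\neq L$, then $H\geq1/2$. The remaining sector $\CH_L^{\otimes L}$ contains the unique ground state.
\end{proof}

\begin{example}
Let $\tG$ be the group of order $16$ generated by $i\sigma^x$, $i\sigma^z$, and the time reversal of a spin $1/2$, with $K=\{\pm1\}$. Then $\CH$ is a multiple of the spin-$1/2$ representation, $\CH\simeq\mathbb C^2\otimes\ell^2(\mathbb N)$. The rotations act trivially on the second factor, and time reversal acts on it by complex conjugation. So there is a fixed bounded interaction between spins $1/2$ and neutral oscillators, invariant under $\pi$-rotations, time reversal, and translations, which has a unique gapped ground state on every long ring of even length.
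\end{example}

\begin{remark}
After rescaling by $1/3$, the restrictions of $H$ to $\CH_L^{\otimes L}$ satisfy the hypotheses of Theorem \ref{thm:main} whenever the class is nonzero. They obey its conclusion as follows. Multiplying the ground state by a function of the coset $K\gamma_1$ affects only the term $1-\Pi_1$. This gives a subspace of dimension $|K\backslash\Gamma|$ on which the expectation value of $H$ is at most $1$. So there are $\exp(\Theta(L^2\log L))$ levels in $[1/2,1]$. By Propositions \ref{prop:I} and \ref{prop:II} the ground states are not split. In particular, $Z(\beta)$ in Theorem \ref{thm:split} cannot be replaced by a function of the gap.
\end{remark}

\begin{remark}
Any weak-$*$ limit point of these ground states is a symmetric state on the local observables of the infinite chain. It satisfies
\[
\langle O^*[H,O]\rangle\geq\tfrac12\big(\langle O^*O\rangle-|\langle O\rangle|^2\big),
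\]
so it is a gapped ground state in the sense of \cite{KS}. The main theorem of \cite{KS} therefore does not extend verbatim to infinite-dimensional sites. The limit state is not locally normal, since it vanishes on the projection onto each $\CH_n$.
\end{remark}

\appendix

\section{Some computations}\label{app}

\subsection{Proof of Lemma \ref{lma:factor}}\label{app:factor}

Let $H_1,\dots,H_k$ be sums of some of the terms of $H$. Then
\begin{equation}\label{eq:nested}
\|\ad_{H_k}\cdots\ad_{H_1}h_X\|\leq(2q)^k\,k!\,\|h_X\| .
\end{equation}
Indeed, after $i-1$ commutators each nonzero term of the expansion is supported on at most $iq$ sites. By (\ref{eq:H}), the next commutator multiplies the bound by at most $2iq$.

Let $\Lambda_j=\{x:d(x,A)\leq j(r+1)R\}$ for $0\leq j\leq N$. Then $A\subset\Lambda_0$ and $\Lambda_N\cap C=\emptyset$. Fix $j\geq1$. Let $H_{\rm in}$, $H_{\rm out}$, and $H_{\rm mid}$ be the sums of the terms supported in $\Lambda_j$, in $\Lambda\setminus\Lambda_{j-1}$, and in $\Lambda_j\setminus\Lambda_{j-1}$, respectively. Then
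\[
H'=H-H_{\rm out}=H_{\rm in}-H_{\rm mid}
\]
is the sum of the terms that meet $\Lambda_{j-1}$. Put
\[
Y_j(w)=\big(e^{wE_0}e^{-wH_{\rm out}}e^{wH_{\rm mid}}\big)\,e^{-wH_{\rm in}},\qquad D_j(w)=e^{w\hat H}Y_j(w).
\]
Differentiation gives
\begin{equation}\label{eq:ode}
\frac{dD_j}{dw}=\Big[e^{w\ad_H}\big(H'-e^{-w\ad_{H_{\rm out}}}e^{w\ad_{H_{\rm mid}}}H'\big)\Big]D_j .
\end{equation}

Consider the contribution of one term $h_X$ of $H'$ to the bracket. Nested commutators of order at most $r$ with $h_X$ involve only terms within distance $(r+1)R$ of $\Lambda_{j-1}$, and these terms lie in $\Lambda_j$. To this order $H_{\rm out}$ may be replaced by $H_{\rm mid}$, so the Taylor coefficients of orders $0,\dots,r$ vanish. By (\ref{eq:nested}) and the multinomial theorem, the coefficient of order $k$ has norm at most $2(6q)^k\|h_X\|$. For $|w|\leq1/(12q)$ the bracket in (\ref{eq:ode}) therefore has norm at most $2^{1-r}V=\eta$, and
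\begin{equation}\label{eq:D}
\|D_j(w)-1\|\leq e^{\eta|w|}-1 .
\end{equation}

Now put $w=z/N$. The first factor of $Y_j$, in parentheses, is supported outside $\Lambda_{j-1}$, and the second is supported in $\Lambda_j$. So the second factor of $Y_j$ commutes with the first factor of $Y_{j'}$ for $j'>j$. Hence
\[
Y_1(w)\cdots Y_N(w)=M_1(z)M_2(z),
\]
where $M_1$ is the ordered product of the first factors and $M_2$ that of the second factors. These functions have the required supports, are entire, equal $1$ at $z=0$, and are unitary for imaginary $z$. Each of the $4N$ exponentials has norm at most $e^{V\re w}$, which gives (\ref{eq:f1}).

Finally, expand $M_1M_2=\prod_je^{-w\hat H}\big(1+(D_j-1)\big)$. The term with no factor $D_j-1$ is $e^{-z\hat H}$. The operator $e^{-w\hat H}$ has norm at most $1$, and its Schatten $N$-norm is $Z(\re z)^{1/N}$. So (\ref{eq:D}) gives (\ref{eq:f2}), and together with H\"older's inequality it gives (\ref{eq:f3}). \qed

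\subsection{The angle between adjacent projections}\label{app:angle}

We prove (\ref{eq:angle}). Fix all variables except $\gamma_j$ and $\gamma_{j+1}$, and consider the three links between the sites $j-1$ and $j+2$. Both projections preserve the set of allowed links. If one of the three is not allowed, then one of the projections vanishes and there is nothing to prove. Otherwise call the labels $P,Q,S$. The set of configurations in which they are mutually orthogonal is invariant under both projections, and so is its complement. We treat the two sets separately.

\emph{Mutually orthogonal labels.} The offsets and the idempotent $P+Q+S$ are conserved. When they are fixed, the configurations correspond to the frames of a three-dimensional space over $\FF_p$. For the uniform measure on frames, $\Pi_j$ and $\Pi_{j+1}$ are the conditional expectations given $S$ and given $P$. So we need the norm of the conditional expectation given $S$, restricted to functions of $P$ with mean zero.

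An idempotent of rank one is a pair $(x,\ell)$, consisting of a point (its range) and a line (its kernel) in the projective plane, with $x\notin\ell$. Two such pairs $(x,\ell)$ and $(x',\ell')$ are orthogonal if and only if $x'\in\ell$ and $x\in\ell'$. Each pair is orthogonal to $p(p+1)$ others. Extend functions by zero to all pairs of a point and a line. The conditional expectation is then a compression of the operator
\[
(If)(x,\ell)=\frac1{p(p+1)}\sum_{x'\in\ell,\ \ell'\ni x}f(x',\ell').
\]
The sum is the tensor product of two incidence matrices of the plane. Each has singular value $p+1$ on constants and $\sqrt p$ on their orthogonal complement. So on functions with zero sum, $\|I\|\leq(p+1)\sqrt p/(p(p+1))=p^{-1/2}$.

\emph{Other labels.} Let $D$ be the indicator function of the condition that $Q$ and $S$ are orthogonal. Then $\Pi_{j+1}=D\Pi_{j+1}$. Consider a class of moves at $j$. On it $F=P+Q$ and $S$ are fixed and are not orthogonal. If $SF\neq0$, then $SQ=0$ forces $\ran Q=\ran F\cap\ker S$. If $FS\neq0$, then $QS=0$ forces $\ran P=\ran FS$. In either case at most $p$ of the $p(p+1)$ splittings have $D=1$. Hence $\|\Pi_j\Pi_{j+1}\|\leq\|\Pi_jD\|\leq(p+1)^{-1/2}$, and $\Pi_j\wedge\Pi_{j+1}=0$ on this set. \qed

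\subsection{Symmetries of type II}\label{app:cocycle}

Choose a homogeneous 3-cocycle $\nu:G^4\to U(1)$ which equals $1$ when two consecutive arguments coincide, and such that $\nu(1,g,gh,ghk)^{-1}$ represents the given class. We also write $\nu$ for its pullback to $\tG$. There is a homogeneous 2-cochain $\mu$ on $\tG$ with $\nu=\delta\mu$. In particular,
\begin{equation}\label{eq:mu}
\nu(1,g,x,y)=\frac{\mu(g,x,y)\,\mu(1,g,y)}{\mu(1,x,y)\,\mu(1,g,x)} .
\end{equation}

Since $\tG$ acts freely on $\Gamma$, there is a map $\theta:\Gamma\to\tG$ with $\theta(g\gamma)=g\theta(\gamma)$. We write $\theta_j=\theta(\gamma_j)$. Its image in $G$ depends only on the coset $K\gamma_j$. On functions of the cosets we define
\[
(U(g)f)(\gamma)=\prod_j\nu(1,g,\theta_j,\theta_{j+1})\,f(g^{-1}\gamma).
\]
This is an on-site permutation followed by commuting two-site gates. The same formula applies when the sites belong to different summands $\CH_n$. The cocycle identity gives
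\[
\nu(1,g,x,y)\,\nu(g,gh,x,y)=\nu(1,gh,x,y)\,\frac{\nu(1,g,gh,y)}{\nu(1,g,gh,x)} .
\]
The last factors cancel around a ring or along the infinite chain, so we have an action of $G$. For the restriction to $j\geq0$ they leave $\Omega(g,h)=\nu(1,g,gh,\theta_0)^{-1}$. By (\ref{eq:omega}) and the cocycle identity,
\[
\omega(g,h,k)=\frac{\nu(1,g,ghk,\theta_0)\,\nu(g,gh,ghk,\theta_0)}{\nu(1,g,gh,\theta_0)\,\nu(1,gh,ghk,\theta_0)}=\nu(1,g,gh,ghk)^{-1}.
\]
So the action has the required index.

Consider a string of allowed links from site $a$ to site $b$. We can choose representatives $\gamma_a,\dots,\gamma_b$ of the cosets with trivial offsets, uniquely up to a common left factor in $K$. Put
\[
w_{a,b}(\gamma)=\prod_{j=a}^{b-1}\mu(1,\theta_j,\theta_{j+1})^{-1}.
\]
By (\ref{eq:mu}) and homogeneity, for $g\in\tG$,
\begin{equation}\label{eq:w}
w_{a,b}(g^{-1}\gamma)\prod_{j=a}^{b-1}\nu(1,g,\theta_j,\theta_{j+1})=w_{a,b}(\gamma)\,\frac{\mu(1,g,\theta_b)}{\mu(1,g,\theta_a)} .
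\end{equation}
The last factor does not change under moves at interior sites of the string. For $g\in K$ the factors $\nu$ equal $1$. So on each class of moves at $j$, the function $w_{j-1,j+1}$ is independent of the representatives up to a constant factor. We redefine $\Pi_j$ on each class to be the projection onto the span of this function. By (\ref{eq:w}), the new $\Pi_j$ commutes with $U(g)$. It is still diagonal in the neighboring sites.

The bound (\ref{eq:angle}) continues to hold. For mutually orthogonal labels, multiplication by $w_{j-1,j+2}$ conjugates the old pair $\Pi_j,\Pi_{j+1}$ into the new one. For other labels, the argument uses only that the spanning functions have constant modulus. Hence Lemma \ref{lma:gap} still holds.

For the same reason, the support of a zero-energy vector is still invariant under moves. So it exists only for $L=n$, and its labels form a frame. Since $s(P_1)\cdots s(P_n)=1$, such a configuration has representatives with trivial offsets all around the ring. By (\ref{eq:w}), the product $w_{1,n+1}$ over all links does not depend on their choice. Multiplication by it conjugates the old Hamiltonian into the new one on these configurations. The kernel is therefore one-dimensional by Corollary \ref{cor:unique}. \qed

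\end{document}
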